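\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Periodic Points for Partial Difference Algebraic Groups]{Periodic Points for Partial Difference Algebraic Groups and Difference Fields}
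\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hrushovski's theorem on periodic points over finite fields from one difference operator to any number of commuting operators, for all affine difference algebraic groups over finite fields. The periodic points can be chosen so that their whole orbit avoids a given hypersurface. We then show that a system of partial difference equations and inequations has periodic solutions over finite fields whenever it can be solved in a tower of algebraic extensions, torsors and nonlinear evolution equations. We also give an algorithm for ideal membership and for the dimension polynomial of a partial difference algebraic group.
\end{abstract}
\maketitle

\section*{Introduction}

If finitely many polynomial equations and inequations with integer coefficients can be solved in some field, then they can be solved in a finite field. A solution of a difference equation is a function on $\Z^n$, and the counterpart of a point over a finite field is a periodic function with values in a finite field. This paper is about the existence of such solutions when $n>1$.

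Our result on groups can be stated without any difference algebra. Let $\G$ be a linear algebraic group over $\F_q$, and let $G$ be a shift-invariant subgroup of $\G(\overline{\F}_q)^{\Z^n}$ that is cut out by polynomials over $\F_q$. For a finite set $W\subseteq\Z^n$, the restrictions to $W$ of the points of $G$ form an algebraic group $G_W$. A point is periodic if it has only finitely many shifts.

\begin{introthm}[Theorem \ref{the: cosets}]\label{intro: groups}
Let $Z$ be a nowhere dense closed subset of $G_W$. The periodic points of $G$ for which no shift restricts to a point of $Z$ are Zariski dense in $G$.
\end{introthm}

Avoiding $Z$ along the whole orbit allows us to divide by a difference polynomial, and so to pass from rings to fields. An inversive $\s$-field is a field with commuting automorphisms $\s_1,\dots,\s_n$. We write $\s^\alpha=\s_1^{\alpha_1}\cdots\s_n^{\alpha_n}$ for $\alpha\in\Z^n$. A subring is finitely $\s$-generated if it is generated by all the transforms $\s^\alpha(a)$ of finitely many elements $a$. A \textbf{periodic point} of such a ring is a ring morphism $x$ to a finite field for which there are only finitely many distinct maps $x\circ\s^\alpha$. We consider three kinds of extensions $L/K$ of inversive $\s$-fields.
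\begin{itemize}
\item \textbf{Algebraic extensions}, with no further restriction.
\item \textbf{Coset extensions}: $L$ is generated over $K$ by the transforms of a matrix $y\in\GL_s(L)$, and the subscheme of $\GL_s^{\Z^n}$ defined by their relations over $K$ is closed under $(a,b,c)\mapsto ab^{-1}c$. Examples are function fields of integral difference algebraic groups, generic solutions of arbitrary systems of linear equations or of prime binomial systems, and Picard--Vessiot fields.
\item \textbf{Evolution extensions}: for some basis $\s_1,\dots,\s_n$ of the group of operators, $L$ is generated over $K$ by the transforms of a tuple $y$, the entries of the $\s^\lambda(y)$ with $\lambda\in\Z^{n-1}$ are algebraically independent over $K$, and $\s_n(y)$ is a tuple of rational functions of them. Examples are generic solutions of Hirota's bilinear equation and of the lattice KdV equation. No integrability is assumed.
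\end{itemize}

\begin{introthm}[Theorem \ref{the: towers}]\label{intro: towers}
Let $K_0\subseteq\dots\subseteq K_r$ be inversive $\s$-fields such that $\s$ acts trivially on $K_0$ and each step is an algebraic, coset or evolution extension. Then every finitely $\s$-generated subring of $K_r$ has a periodic point. If $K_0$ has characteristic zero, it has periodic points in all but finitely many characteristics.
\end{introthm}

In particular, a finite system of difference equations and inequations over $\Z$ with a solution in $K_r$ has a periodic solution over a finite field, with the inequations holding at every point of $\Z^n$.

The starting point is the theorem of McGrath \cite{mcgrath} that a partial difference algebraic group is defined by finitely many equations and has a dimension polynomial, which extends work of Wibmer \cite{wibmerfin} in the ordinary case. We need a form of this finiteness that survives reduction modulo $p$. It also makes both results effective.

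\begin{introthm}[Theorem \ref{the: algorithm}]\label{intro: algorithm}
There is an algorithm which, given finitely many equations for a $\s$-closed subgroup $G$ of $\GL_s$ over a computable $\s$-field, decides membership in the defining ideal of $G$ and computes the Zariski closures and the dimension polynomial of $G$.
\end{introthm}

We prove Theorem \ref{intro: groups} for cosets, by an induction that reduces it to simple groups $\G$. For $\mathbb{G}_m$ we use roots of unity of large prime power order and a trace argument. For $\mathbb{G}_a$ and for nonabelian simple groups we construct periodic points whose orbits have size polynomial in a parameter $k$, and which meet $Z$ at a given site with probability exponentially small in $k$. Theorem \ref{intro: towers} is proved by lifting periodic points through one extension at a time.

Some hypothesis is needed in these results. A set of Wang tiles can be encoded by difference equations, so for $n\geq2$ a consistent system need not have periodic solutions, and ideal membership is undecidable \cite{berger}, \cite{psw}. We do not know whether the conclusion of Theorem \ref{intro: towers} holds for \emph{every} inversive $\s$-field. The methods here do not cover two arbitrary commuting birational maps of a variety over a finite field.

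We now put the results into context. For $n=1$, Hrushovski \cite{hrushovski} proved that every finitely $\s$-generated difference domain maps to some $\overline{\F}_p$ equipped with a power of Frobenius. The geometric statement behind this was reproved by Varshavsky \cite{varshavsky}, and the case of polynomial maps by Borisov and Sapir \cite{borisovsapir}. We use that statement for evolution extensions only. Hils, Hrushovski, Ye and Zou \cite{hhyz} count points of ordinary difference varieties in finite difference fields, a problem which involves two commuting Frobenius maps. For $n\geq2$ one cannot ask for a map to a difference field of positive characteristic (Example \ref{ex: no field}). Periodic points amount to passing to a subgroup of finite index of the operators, as in Wibmer's Chevalley theorem \cite{wibmerchev}.

For finite $\G$, Theorem \ref{intro: groups} is due to Kitchens and Schmidt \cite{ks}, who prove the density of periodic points for expansive $\Z^n$-actions on compact groups. B\'eaur and Kari \cite{beaurkari} deduced algorithms for group shifts over finite alphabets from it. Phung \cite{phung} proved a descending chain condition for algebraic group subshifts, and density of periodic points under additional hypotheses. Our trace argument is modelled on one of Sinnott \cite{sinnott}. The proof of Theorem \ref{intro: algorithm} uses the leading term method of Gr\"obner bases, with $\Z^n$ divided into orthants as in \cite{pauer}.

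Section \ref{sec: prelims} collects notation and background. Section \ref{sec: cosets} studies the equations of difference cosets and proves Theorem \ref{intro: algorithm}. Theorem \ref{intro: groups} is proved in Section \ref{sec: periodic cosets} and Theorem \ref{intro: towers} in Section \ref{sec: fields}. In Section \ref{sec: comparison} we compare the results with the theorems of Hrushovski and Mal'cev. Rings are commutative unless stated otherwise, and $0\in\N$.

\section{Preliminaries}\label{sec: prelims}

\subsection{Difference Algebra}
We follow the terminology of \cite{mcgrath}. Thus a \textbf{$\s$-field} has commuting endomorphisms $\s_1,\dots,\s_n$, and $[F]$ is the $\s$-ideal generated by $F$. Finite $\s$-generation in an inversive $\s$-field is understood as in the introduction.

Let $T$ be $\N^n$ or $\Z^n$, and put $|\alpha|=\sum_j|\alpha_j|$. We order $T$ first by $|\alpha|$ and then lexicographically, so each element has finitely many predecessors. The subscripts $<\alpha$ and $\leq\alpha$ refer to the corresponding initial segments. We say that $e\in T$ \textbf{points outwards} from $\alpha$ if $|\alpha+e|=|\alpha|+|e|$. In this case
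\begin{equation}\label{eq: outward}
\beta<\alpha\quad\Longrightarrow\quad\beta+e<\alpha+e .
\end{equation}
Indeed $|\beta+e|\leq|\alpha+e|$, and equality forces $|\beta|=|\alpha|$. When $m\in\N$ is fixed, $\bar\alpha$ denotes the point of $[-m,m]^n$ nearest to $\alpha$. Then $\alpha-\bar\alpha$ points outwards from $\bar\alpha$.

\begin{lemma}\label{lem: dickson}
Let $(I_\alpha)_{\alpha\in T}$ be ideals of a Noetherian ring $A$ with $I_\alpha\subseteq I_{\alpha+e}$ whenever $e$ points outwards from $\alpha$. For all large $m$ we have $I_\alpha=I_{\bar\alpha}$ for every $\alpha$. The same holds for natural numbers $d_\alpha$ with $d_\alpha\geq d_{\alpha+e}$.
\end{lemma}
\begin{proof}
Treating each orthant separately, assume $T=\N^n$. The ideal $\bigoplus I_\alpha t^\alpha$ of $A[t_1,\dots,t_n]$ is finitely generated, so it is generated in multidegrees lying in some $[0,m]^n$. This gives the first claim. For the second, take $I_\alpha=2^{d_\alpha}\Z$.
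\end{proof}

Throughout, $\Omega=\overline{\F}_p$. We write $\Fr$ for the $q$-power Frobenius map of a variety defined over $\F_q$. The following is a special case of \cite[Corollary 1.2]{hrushovski} and \cite[Theorem 0.1]{varshavsky}.

\begin{theorem}[Hrushovski]\label{the: hrushovski}
Let $U\subseteq\mathbb{A}^D_\Omega$ be nonempty and open, and let $\psi\colon U\to\mathbb{A}^D_\Omega$ be a dominant morphism. For every large $l$ there is $a\in U(\Omega)$ with $\psi(a)=\Fr^l(a)$.
\end{theorem}

\subsection{Algebraic Groups}
A \textbf{coset} in an affine algebraic group over a field is a nonempty closed subscheme that is closed under $(a,b,c)\mapsto ab^{-1}c$. Over the algebraic closure it is a translate of a closed subgroup scheme, so it is a torsor under its right stabiliser. We use two standard facts.
\begin{itemize}
\item[(C1)] Let $X$ be a coset with stabiliser $H$ and let $\phi$ be a morphism of algebraic groups. The scheme-theoretic image $\phi(X)$ is a coset, and $X\to\phi(X)$ is a torsor under $H\cap\ker(\phi)$. In particular this map is faithfully flat and open.
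\item[(C2)] Consider an inverse sequence of cosets over $\Omega$, with maps induced by morphisms of algebraic groups. The images of the later terms in a fixed term are closed, so they stabilise. Hence the limit is nonempty and maps onto each stable image.
\end{itemize}

\section{Difference Cosets}\label{sec: cosets}

\subsection{Generating the Defining Ideal}
Let $k$ be a $\s$-field. Let $T=\N^n$, or let $k$ be inversive and $T=\Z^n$. For $W\subseteq T$ put $\cO_W=k[y_\beta,1/\det(y_\beta)\mid\beta\in W]$, where the $y_\beta$ are $s\times s$ matrices of indeterminates, and let $\s^\alpha(y_\beta)=y_{\alpha+\beta}$. For $T=\N^n$, the ring $\cO_T$ is $k\{\GL_s\}$.

\begin{definition}
A \textbf{coset ideal} is a proper ideal $I\subseteq\cO_T$, stable under $\s^\alpha$ for all $\alpha\in T$, such that $P=\Spec(\cO_T/I)$ is closed under $(a,b,c)\mapsto ab^{-1}c$.
\end{definition}

Every $\s$-Hopf ideal is a coset ideal. Put $I_W=I\cap\cO_W$ and $P_W=\Spec(\cO_W/I_W)$. As $(\cO_W/I_W)^{\otimes3}$ embeds in $(\cO_T/I)^{\otimes3}$, the scheme $P_W$ is a coset for finite $W$. The Zariski closure $P[i]$ of \cite{mcgrath} is $P_W$ for $W=\{\alpha\in\N^n\mid|\alpha|\leq i\}$.

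\begin{proposition}\label{prop: markov}
Let $I$ be a coset ideal. For all large $m$ and every $\alpha\in T$, the ideal $I_{\leq\alpha}$ is generated by $I_{<\alpha}$ and $\s^{\alpha-\bar\alpha}(I_{\leq\bar\alpha})$.
\end{proposition}
\begin{proof}
The claim can be checked after extending $k$, so assume that $k$ is inversive. By (C1), $P_{\leq\alpha}\to P_{<\alpha}$ is a torsor under a closed subgroup $L_\alpha\leq\GL_s$ acting on the coordinate $\alpha$. Let $e$ point outwards from $\alpha$. By \eqref{eq: outward}, $\s^e$ induces a projection $P_{\leq\alpha+e}\to{}^{\s^e}P_{\leq\alpha}$, where the left superscript denotes base change. It keeps the last coordinate and lies over a projection $P_{<\alpha+e}\to{}^{\s^e}P_{<\alpha}$. Hence $L_{\alpha+e}\leq{}^{\s^e}L_\alpha$.

Apply Lemma \ref{lem: dickson} to the defining ideals of the groups ${}^{\s^{-\alpha}}L_\alpha$. With $e=\alpha-\bar\alpha$ we obtain $L_\alpha={}^{\s^e}L_{\bar\alpha}$. Therefore
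\[
P_{\leq\alpha}\longrightarrow P_{<\alpha}\times_{{}^{\s^e}P_{<\bar\alpha}}{}^{\s^e}P_{\leq\bar\alpha}
\]
is a morphism of $L_\alpha$-torsors over $P_{<\alpha}$, and so is an isomorphism.
\end{proof}

\subsection{Computing Dimension Polynomials}

\begin{theorem}\label{the: algorithm}
Let $k$ be a computable field with computable $\s_1,\dots,\s_n$. There is an algorithm which takes a finite set $F\subseteq k\{\GL_s\}$ such that $I=[F]$ is a coset ideal or the unit ideal, and decides which is the case. In the first case it computes generators of $I_{\leq\alpha}$ for any given $\alpha$, and so decides membership in $I$. It also computes a polynomial of degree at most $n$ whose value at every large $i$ is $\dim(P[i])$.
\end{theorem}
\begin{proof}
A \emph{candidate} consists of $m\in\N$ and finite sets $F_\gamma\subseteq I_{\leq\gamma}$, for $\gamma\in[0,m]^n$, whose union contains $F$. We can enumerate $I$, so we can enumerate the candidates. Given one, let $J_{\leq\alpha}\subseteq\cO_{\leq\alpha}$ be generated by the sets $\s^\beta(F_\gamma)$ with $\beta+\gamma\leq\alpha$, and put $B_{\leq\alpha}=\cO_{\leq\alpha}/J_{\leq\alpha}$. Define $J_{<\alpha}$ and $B_{<\alpha}$ in the same way. We \emph{accept} the candidate if, for each $\gamma\in[0,m]^n$, the ideal $J_{\leq\gamma}$ defines a coset and $J_{\leq\gamma}\cap\cO_{<\gamma}=J_{<\gamma}$. These finitely many conditions can be tested with Gr\"obner bases.

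Suppose that a candidate is accepted. By (C1), $B_{<\gamma}\to B_{\leq\gamma}$ is faithfully flat for $\gamma\in[0,m]^n$. For arbitrary $\alpha$, the generators that are added to $J_{<\alpha}$ to obtain $J_{\leq\alpha}$ are the $\s^{\alpha-\gamma}(F_\gamma)$ with $\bar\alpha-\gamma\in\N^n$. They are the images under $\s^{\alpha-\bar\alpha}$ of those added at $\bar\alpha$. So $B_{<\alpha}\to B_{\leq\alpha}$ is the base change of $B_{<\bar\alpha}\to B_{\leq\bar\alpha}$ along $\s^{\alpha-\bar\alpha}\colon B_{<\bar\alpha}\to B_{<\alpha}$. It is therefore faithfully flat, hence injective. As $I$ is the union of the $J_{\leq\alpha}$, it follows that $I$ is proper and that $I_{\leq\alpha}=J_{\leq\alpha}$ for all $\alpha$.

The fibres at the step $\alpha$ have dimension $d_{\bar\alpha}$, where $d_\gamma=\dim(B_{\leq\gamma})-\dim(B_{<\gamma})$. Thus
\[
\sum_{i\geq0}\dim(P[i])\,t^i=\sum_{\gamma\in[0,m]^n}\frac{d_\gamma\,t^{|\gamma|}}{(1-t)^{1+\#\{j\mid\gamma_j=m\}}},
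\]
which gives the required polynomial.

If $I$ is a coset ideal, take $m$ large and let $F_\gamma$ generate $I_{\leq\gamma}$. Proposition \ref{prop: markov} and induction give $J_{\leq\alpha}=I_{\leq\alpha}$ for all $\alpha$, so this candidate is accepted. The algorithm searches in parallel for an accepted candidate and for $1$ in the enumeration of $I$. Exactly one search succeeds.
\end{proof}

\section{Periodic Points of Cosets}\label{sec: periodic cosets}

In this section varieties are identified with their $\Omega$-points. A \textbf{lattice} is a subgroup of finite index in $\Z^n$. Shifts act by $(\s^\lambda x)_\alpha=x_{\alpha+\lambda}$, and a point, set or family is \textbf{periodic} if it is invariant under some lattice $\Lambda$. We shrink $\Lambda$ and enlarge the field of definition $\F_q$ when convenient.

\begin{definition}
Let $\G$ be a linear algebraic group and let $\Delta\subseteq\Z^n$ be periodic. A \textbf{periodic coset} is a nonempty periodic subset $P\subseteq\G^\Delta$ that is closed under $(a,b,c)\mapsto ab^{-1}c$ and is cut out by polynomials over some $\F_q$. We write $P_W$ for its projection to the coordinates in $W\cap\Delta$.

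We call $P$ \textbf{rich} if, for every finite $W$, every nonempty open $V\subseteq P_W$ and every periodic family of dense open sets $U_\alpha\subseteq P_{W+\alpha}$, there is a periodic $x\in P$ with $x|_W\in V$ and $x|_{W+\alpha}\in U_\alpha$ for all $\alpha\in\Z^n$.
\end{definition}

A periodic coset is the limit of the Zariski closures of its finite projections. So these projections are closed, by (C2). Richness is unchanged by translating $P$ by a periodic point of $\G^\Delta$.

\begin{theorem}\label{the: cosets}
Every periodic coset is rich.
\end{theorem}

Theorem \ref{intro: groups} follows, since a dense open subset of $G_W$ has dense open preimage in $G_{W'}$ for any finite $W'\supseteq W$. We first treat two special cases.

\subsection{Commutative Groups}

\begin{proposition}\label{prop: commutative}
Let $\cS$ be $\mathbb{G}_m$, $\mathbb{G}_a$ or $\Z/\ell$ with $\ell$ prime. Every periodic coset $P\subseteq\cS^\Delta$ is rich.
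\end{proposition}
\begin{proof}
In the three cases let $\D$ be, respectively, $\Z$, the noncommutative ring of additive polynomials over $\F_q$, and $\F_\ell$. It is a left and right principal ideal domain. It is finite over its centre $C$, which is $\Z$, $\F_p[\Fr]$ or $\F_\ell$. The $\D$-module $\cS$ is divisible, hence injective, and its finitely generated submodules are finite. For finite $W$, each closed subgroup of $\cS^W=\Hom_\D(\D^W,\cS)$ defined over $\F_q$ is the annihilator of a submodule of $\D^W$.

Let $\Lambda$ preserve $\Delta$ and $P$, and put $A=C[\Lambda]$. This is a finitely generated commutative ring. Call an ideal $J\subseteq A$ cofinite if $A/J$ is finite. We use the following extension property.
\begin{itemize}
\item[(E)] Let $M'\subseteq M$ be finitely generated $\D[\Lambda]$-modules, and let $\chi\colon M'\to\cS$ be $\D$-linear and zero on $JM'$ for some cofinite $J$. Then $\chi$ extends to a $\D$-linear map $M\to\cS$ that is invariant under a lattice.
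\end{itemize}
Indeed, $M'\cap J^kM\subseteq JM'$ for large $k$ by the Artin--Rees lemma. By injectivity, $\chi$ then extends to $M/J^kM$, which is finite.

\emph{Step 1: $P$ has a periodic point.} Let $M_0$ be the free $\D$-module on $\Delta$, so that $\cS^\Delta=\Hom_\D(M_0,\cS)$. It is finitely generated over $A$. Let $M_1\subseteq M_0$ be the annihilator of the group $G$ of which $P$ is a coset. Then $P$ is the set of extensions of some $\Lambda$-invariant map $\chi\colon M_1\to\cS$. As $M_1$ is finitely generated over $A$, the image of $\chi$ is finite. So $\chi$ vanishes on $JM_1$ for a cofinite $J$, and (E) gives a periodic point. After translation, $P=G=\Hom_\D(M,\cS)$ with $M=M_0/M_1$.

\emph{Step 2: reduction to torsion-free $M$.} Let $M_W\subseteq M$ be the $\D$-span of the coordinates in $W$. Then $M_W\cong Q\oplus\D^r$ with $Q$ finite, where we take $r=0$ if $\cS$ is finite. Hence $G_W=\Hom_\D(M_W,\cS)\cong\Hom_\D(Q,\cS)\times\cS^r$. By Krull's intersection theorem and the finiteness of the residue fields of $A$ at maximal ideals, $Q\cap JM=0$ for some cofinite $J$. So every map $Q\to\cS$ extends to $M/JM$, and every component of $G_W$ contains the restriction of a periodic point. This finishes the proof for finite $\cS$.

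In the other cases, translate so that $V$ meets the identity component, and replace $M$ by its quotient by the $C$-torsion. This replaces each finite projection of $G$ by its identity component. Let $\Lambda$ preserve the family $(U_\alpha)$. Choose a finite $W'\supseteq W$ containing $W+\alpha$ for a set of representatives $\alpha$ of $\Z^n/\Lambda$. As $G_{W'}$ is irreducible, there is a nonzero regular function $h$ on $G_{W'}$ whose nonvanishing implies the conditions given by $V$ and by these $U_\alpha$. It remains to find a periodic $x\in G$ with
\begin{equation}\label{eq: avoid}
h(\s^\lambda x)\neq0\quad\text{for all }\lambda\in\Lambda.
\end{equation}

\emph{Step 3: the multiplicative group.} Here $h(\s^\lambda x)=\sum_{j=0}^t c_j\,x(\lambda u_j)$, with distinct $u_j\in M$ and $c_j\in\Omega^\times$. Put $v_j=u_j-u_0$ for $j\geq1$. The ring $A/\operatorname{Ann}(v_j)\cong Av_j$ is nonzero, finitely generated and torsion-free. So it maps to a number field, and hence to $\Z_\ell$ for infinitely many primes $\ell$. Choose such primes $\ell_j$ to be odd, distinct and different from $p$. Choose $\F_{q'}$ containing all $c_j$, with each $\ell_j$ dividing $q'-1$. Then choose $k$ such that no $\ell_j^k$ divides $q'-1$.

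The map $Av_j\to\Z/\ell_j^k\hookrightarrow\Omega^\times$ sends every $\lambda v_j$ to an element of order $\ell_j^k$, because $\lambda$ is a unit of $A$. Extend it by (E), and let $x_j$ be the $\ell_j$-primary part of the extension. Put $x=\prod_jx_j$. For any $\lambda\in\Lambda$, the root of unity $\zeta_j=x(\lambda v_j)$ has order divisible by $\ell_j^k$, so it is not in $\F_{q'}$.

Let $\zeta$ be any root of unity whose order has only the $\ell_j$ as prime factors. The integers $q'^{\,e}-1$ and $(q'-1)e$ have the same $\ell_j$-adic valuation for every $e\geq1$. So the degree of $\zeta$ over $\F_{q'}$ is the least $e$ with $\zeta^e\in\F_{q'}$. This degree is prime to $p$, and the minimal polynomial is $X^e-\zeta^e$. Thus $\zeta$ has trace zero unless $\zeta\in\F_{q'}$. It follows that the trace of $c_0+\sum_{j\geq1}c_j\zeta_j$ from $\F_{q'}(\zeta_1,\dots,\zeta_t)$ to $\F_{q'}$ is $c_0$ times an integer prime to $p$. This proves \eqref{eq: avoid}.

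\emph{Step 4: the additive group.} Choose a $\D$-basis $u_1,\dots,u_r$ of $M_{W'}$. Then $h$ is a nonzero polynomial in $x(u_1),\dots,x(u_r)$. Let $C'$ be the fraction field of $C$ and put $M'=M\otimes_CC'$. By Krull's intersection theorem and the Nullstellensatz, $C'[\Lambda]$ has an ideal $\mathfrak{a}$ of finite codimension such that $M_{W'}\otimes_CC'$ embeds in the finite-dimensional space $M'/\mathfrak{a}M'$.

Extend a $C$-basis of $M_{W'}$ to a basis of this space. For a suitable nonzero $a\in C$, the $C[1/a]$-span $\cL$ of this basis is stable under $\D[\Lambda]$ and contains the image of $M$. Let $\rho$ be its rank. Choose a prime $\pi\in C$ that does not divide $a\Fr$, and put
\[
X_k=\Hom_\D(\cL/\pi^k\cL,\Omega),\qquad S_k=\{z\in\Omega\mid\pi^k(z)=0\}.
\]
The additive polynomial $\pi$ is separable, so $|S_k|\geq2^k$. Since $M_{W'}/\pi^kM_{W'}$ embeds in $\cL/\pi^k\cL$, evaluation at $u_1,\dots,u_r$ is a surjection of finite groups $X_k\to S_k^r$.

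The lattice $\Lambda$ acts on $X_k$ through $\GL_\rho(C/\pi^k)$. If $p^j\geq k$, then $(1+\pi B)^{p^j}=1$ in this group for every matrix $B$. So the group has exponent $O(k)$, and the image of $\Lambda$ has $O(k^n)$ elements. Choose $x\in X_k$ uniformly at random. For each $\lambda$, the probability that $h(\s^\lambda x)=0$ is at most $\deg(h)/2^k$, by the Schwartz--Zippel bound on $S_k^r$. For large $k$, therefore, some $x\in X_k$ gives a periodic point of $G$ satisfying \eqref{eq: avoid}.
\end{proof}

\subsection{Simple Groups}

\begin{proposition}\label{prop: simple}
Let $\cS$ be a nonabelian finite simple group or a simple algebraic group of adjoint type. A periodic coset $P\subseteq\cS^\Delta$ that projects onto each coordinate is rich.
\end{proposition}
\begin{proof}
In both cases $\cS$ is simple as an abstract group. A subdirect product of finitely many nonabelian simple groups is a product of diagonal subgroups. Hence $\Delta$ is partitioned into blocks $B$ such that $P=\prod_BP_B$ and each coordinate map $P_B\to\cS$ is bijective. Two indices $\beta\neq\beta'$ are in the same block exactly when $P_{\{\beta,\beta'\}}\neq\cS^2$. So $\Lambda$ permutes the blocks, with finitely many orbits. Let $\Lambda_B$ be the stabiliser of $B$.

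We claim that each $\lambda\in\Lambda_B$ has a positive multiple acting on $P_B$ as an integral power of $\Fr$. This is clear for finite $\cS$. Otherwise identify $P_B$ with $\cS$ using one coordinate. Then $\lambda$ acts by $z\mapsto c\psi(z)$, where $c\in\cS(\F_q)$ and $\psi$ is an abstract automorphism with closed graph that commutes with $\Fr$. The first projection from the graph is purely inseparable. So for large $j$, the map $\Fr^j\psi$ is an endomorphism of the algebraic group $\cS$ which is bijective but is not an automorphism. By Steinberg's theorem \cite[Theorem 21.5]{mt}, some power of it is the Frobenius map of a structure over a finite field. Any two such Frobenius maps have a common power \cite[Chapter 3]{dm}. Thus $\psi^u=\Fr^v$ with $u\geq1$ and $v\in\Z$. Then $u\lambda$ acts by $z\mapsto b\Fr^v(z)$ with $b\in\cS(\F_q)$. As $b$ has finite order, the claim follows.

Let $P_B(k)$ be the set of points of $P_B$ fixed by $\Fr^k$. For a sufficiently divisible $e\geq1$, the following hold.
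\begin{enumerate}
\item For all $k$ and $B$, the group $ek\Lambda\cap\Lambda_B$ acts trivially on $P_B(k)$.
\item Distinct blocks that meet the same translate of $W$ lie in distinct $e\Lambda$-orbits.
\end{enumerate}
For (1), use the claim and let $e$ contain an extra factor killing the torsion of each $\Lambda/\Lambda_B$. For (2), there are finitely many such pairs of blocks up to $\Lambda$, and each $\Lambda/\Lambda_B$ is residually finite.

For one block $B$ in each $ek\Lambda$-orbit, choose a point of $P_B(k)$ uniformly and independently. By (1) these choices determine an $ek\Lambda$-invariant point $x\in P$. By (2), each $x|_{W+\alpha}$ is uniformly distributed on $P_{W+\alpha}(\F_{q^k})$. If $\cS$ is finite, we may assume that $\Fr$ acts trivially. Then $U_\alpha=P_{W+\alpha}$, and $x|_W\in V$ with positive probability. Otherwise each $P_{W+\alpha}$ is irreducible. By the Lang--Weil estimates, each of the required open conditions fails with probability $O(q^{-k})$. There are only $O(k^n)$ conditions modulo $ek\Lambda$, so for large $k$ some $x$ satisfies all of them.
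\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem \ref{the: cosets}]
Translating by a periodic point of $\prod_\alpha P_{\{\alpha\}}$, we may assume that each $\G_\alpha=P_{\{\alpha\}}$ is a subgroup of $\G$. The \emph{size} of an algebraic group is the pair consisting of its dimension and its number of components, ordered lexicographically. A proper closed subgroup has smaller size. We use induction on the largest size of a $\G_\alpha$, and then on the number of distinct subgroups $\G_\alpha$ of that size. If all $\G_\alpha$ are trivial, there is nothing to prove.

Let $\mathcal{H}$ be one of the $\G_\alpha$ of largest size, and put $\Delta'=\{\alpha\mid\G_\alpha=\mathcal{H}\}$. There is a surjection from $\mathcal{H}$ onto a group $\cS$ which is finite simple, $\mathbb{G}_a$, $\mathbb{G}_m$, or simple of adjoint type. It induces a map $\phi\colon P\to\cS^{\Delta'}$. The image $\bar P$ is a periodic coset by (C2), and is rich by Propositions \ref{prop: commutative} and \ref{prop: simple}.

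Let $G=P^{-1}P$ and let $N$ be the kernel of $G\to\cS^{\Delta'}$. The fibre of $\phi$ over a periodic point of $\bar P$ is a periodic coset of $N$. We have $N_{\{\alpha\}}\leq\G_\alpha$, with strict inclusion for $\alpha\in\Delta'$. So this fibre is rich by induction.

Let $W$, $V$ and $(U_\alpha)$ be given. By (C2) and periodicity, there is a finite $W'\supseteq W$ with the following property for every $\alpha$: if $g\in G$ has trivial image in $\cS$ at all coordinates in $(W'+\alpha)\cap\Delta'$, then $g|_{W+\alpha}\in N_{W+\alpha}$. Let $Y_\alpha$ be the image of $P$ in $P_{W+\alpha}\times\bar P_{W'+\alpha}$. Both projections from the coset $Y_\alpha$ are open and surjective. By the choice of $W'$, for $\bar x\in\bar P$ the fibre of $Y_\alpha$ over $\bar x|_{W'+\alpha}$ is exactly $\phi^{-1}(\bar x)_{W+\alpha}$.

The preimage of $U_\alpha$ is dense in $Y_\alpha$, so its complement has smaller dimension. Hence this preimage is dense in every fibre over a dense open set $\bar U_\alpha\subseteq\bar P_{W'+\alpha}$. These sets can be chosen periodically. Let $\bar V\subseteq\bar P_{W'}$ be the image of the preimage of $V$ in $Y_0$. It is nonempty and open.

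As $\bar P$ is rich, there is a periodic $\bar x\in\bar P$ satisfying the conditions given by $\bar V$ and the $\bar U_\alpha$. Put $P'=\phi^{-1}(\bar x)$. Then $V$ meets $P'_W$, and each $U_\alpha$ has dense intersection with $P'_{W+\alpha}$. As $P'$ is rich, it contains the required point.
\end{proof}

\subsection{Orbits of Group Shifts}
To treat algebraic extensions that are not Galois, we need periodic points on orbits with nontrivial stabilisers. A \textbf{group shift} is a closed shift-invariant subgroup $\Gamma\leq F^\Lambda$, where $F$ is a finite group and $\Lambda\cong\Z^n$. By grouping coordinates into blocks, it is also a group shift for any subgroup of finite index in $\Lambda$.

\begin{lemma}\label{lem: cohomology}
Let $\Gamma$ be a group shift and let $A$ be a compact $\F_\ell[\Lambda]$-module whose dual is finitely generated. Every class in $H^1(\Lambda,\Gamma)$ or $H^2(\Lambda,A)$ becomes trivial on a subgroup of finite index.
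\end{lemma}
\begin{proof}
Let $c_{\mu+\lambda}=c_\mu\,\s^\mu(c_\lambda)$ be a cocycle in $\Gamma$, and define $g\in F^\Lambda$ by $g_\mu=(c_\mu)_0$. Then $\s^\lambda g=gc_\lambda$, so $g\Gamma$ is a periodic coset. By Theorem \ref{the: cosets} it has a periodic point $g\gamma^{-1}$. On its stabiliser we have $c_\lambda=\gamma^{-1}\s^\lambda(\gamma)$.

Dualising a surjection from a free module gives an exact sequence $0\to A\to(\F_\ell^r)^\Lambda\to A'\to0$. The dual of $A'$ is finitely generated, so $A'$ is a group shift. The middle term is coinduced for every subgroup of finite index. So $H^2(\Lambda,A)\cong H^1(\Lambda,A')$, compatibly with restriction.
\end{proof}

\begin{proposition}\label{prop: orbits}
Let $F$ act on a finite set $X$ and let $\Gamma\leq F^\Lambda$ be a group shift. Every shift-invariant orbit $\Gamma a\subseteq X^\Lambda$ contains a periodic point.
\end{proposition}
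\begin{proof}
The stabiliser $E$ of $a$ in $\Gamma\rtimes\Lambda$ maps onto $\Lambda$, with closed kernel $\Sigma$. It suffices to split this map over a subgroup of finite index. Indeed, a splitting is a cocycle with $c_\lambda\s^\lambda(a)=a$. By Lemma \ref{lem: cohomology} we may assume that $c_\lambda=\gamma^{-1}\s^\lambda(\gamma)$, and then $\gamma a$ is periodic.

For each prime dividing $|F|$ in turn, replace $E$ by the normaliser in $E$ of a Sylow subgroup of $\Sigma$. By the Frattini argument $E$ still maps onto $\Lambda$. Now all Sylow subgroups of $\Sigma$ are normal. Its coordinate projections are then nilpotent subgroups of $F$, so $\Sigma$ is nilpotent of finite exponent. It therefore has a central series $\Sigma=\Sigma_0\geq\dots\geq\Sigma_t=1$ of closed subgroups normal in $E$, whose factors are compact modules over rings $\F_\ell[\Lambda]$.

We show that these factors have finitely generated duals. Let $H_0\geq H_1\geq\cdots$ be closed subgroups of $\Sigma$ normal in $E$. Identify $\Lambda$ with $\Z^n$ and put
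\[
d_{i,\alpha}=\#\{g_\alpha\mid g\in H_i,\ g_\beta=1\text{ for all }\beta<\alpha\}.
\]
Every shift of $H_i$ is conjugate to $H_i$ in $\Gamma$. So by \eqref{eq: outward}, $d_{i,\alpha}$ does not increase when $\alpha$ moves outwards. It does not increase with $i$ either. Apply Lemma \ref{lem: dickson} to the product of $\N$ with each orthant. It shows that the function $\alpha\mapsto d_{i,\alpha}$ is the same for all large $i$. This function determines the orders of the projections $(H_i)_{\leq\alpha}$, so the chain stabilises. Hence the duals of the factors are Noetherian.

By Lemma \ref{lem: cohomology}, $E/\Sigma_1\to\Lambda$ splits over a subgroup of finite index. Replace $\Lambda$ by this subgroup and $E$ by the preimage of the complement. The kernel is now $\Sigma_1$. After $t$ steps we have the required splitting.
\end{proof}

\section{Periodic Points of Difference Fields}\label{sec: fields}

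All $\s$-fields are now inversive, and we regard periodic points as maps to $\Omega$.

\begin{definition}
An extension $L/K$ \textbf{lifts periodic points} if, for every finite $E\subseteq L$, there is a finitely $\s$-generated subring $R\subseteq K$ such that every periodic point of $R$ extends to a periodic point of the ring generated by $R$ and all transforms of $E$.
\end{definition}

\subsection{Coset Extensions}

\begin{proposition}\label{prop: lift coset}
Coset extensions lift periodic points.
\end{proposition}
\begin{proof}
Let $y\in\GL_s(L)$ generate $L/K$ as in the introduction, and put $y_\beta=\s^\beta(y)$. The relations among the $y_\beta$ form a coset ideal, defining a scheme $P$. Take $m$ as in Proposition \ref{prop: markov}. Choose a finite initial segment $W\supseteq[-m,m]^n$ of $\Z^n$ and a nonzero $h\in K[P_W]$ with $E\subseteq K[P_W][1/h]$.

For a finitely $\s$-generated subring $R\subseteq K$ and $X\subseteq\Z^n$, put $A_X=R[y_\beta,1/\det(y_\beta)\mid\beta\in X]\subseteq L$. We can choose $R$ such that $h\in A_W$, $E\subseteq A_W[1/h]$, $A_W/(h)$ is flat over $R$, and for all $\alpha\in W$
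\begin{equation}\label{eq: flat}
A_{\leq\alpha}\otimes_RK=K[P_{\leq\alpha}],\qquad A_{<\alpha}\to A_{\leq\alpha}\text{ is faithfully flat}.
\end{equation}
To see this, first put into $R$ the coefficients occurring in $h$, in $E$, and in finite sets of equations for the $P_{\leq\alpha}$ with $\alpha\in W$. By (C1) and descent, the conditions then hold over the fraction field of $R$. After inverting one element of $R$, the finitely many algebras involved are finitely presented and free \cite[Tag 051Q]{stacks}, and the maps are faithfully flat \cite[8.10.5 and 11.2.6]{ega}. Now invert all transforms of that element.

We claim that \eqref{eq: flat} holds for every $\alpha\in\Z^n$. Let $\alpha\notin W$, assume it for the predecessors of $\alpha$, and put $e=\alpha-\bar\alpha$. The ring
\[
B=A_{<\alpha}\otimes_{\s^e(A_{<\bar\alpha})}\s^e(A_{\leq\bar\alpha})
\]
is faithfully flat over $A_{<\alpha}$, and hence flat over $R$. So it embeds in $B\otimes_RK$, which is $K[P_{\leq\alpha}]$ by Proposition \ref{prop: markov}. Its image is $A_{\leq\alpha}$, which proves the claim.

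Let $x$ be a periodic point of $R$, and let $P^x\subseteq\GL_s(\Omega)^{\Z^n}$ be the set of its extensions to $S=A_{\Z^n}$. By \eqref{eq: flat}, $P^x$ is nonempty and projects onto the fibre of $\Spec(A_W)$ at $x$. It is periodic and is cut out by equations over the finite field $x(R)$. The $R$-flat ring $S\otimes_RS\otimes_RS$ embeds in the coordinate ring of $P\times P\times P$. So the operation $ab^{-1}c$ is defined over $R$, and $P^x$ is a periodic coset.

As $A_W$ is a domain and $A_W/(h)$ is flat, $h$ is a nonzerodivisor on every fibre of $A_W$. Apply this to the fibre at $x\circ\s^\alpha$. It shows that $\s^\alpha(h)\neq0$ defines a dense open subset of $P^x_{W+\alpha}$. These subsets form a periodic family. By Theorem \ref{the: cosets}, $x$ has a periodic extension to $S$ at which no transform of $h$ vanishes. It extends to the transforms of $E$.
\end{proof}

\subsection{Algebraic Extensions}

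\begin{proposition}\label{prop: lift algebraic}
Algebraic extensions lift periodic points.
\end{proposition}
\begin{proof}
In characteristic $p$, a map to a finite field extends uniquely to $p$-power roots. So we may assume that $E$ is separable over $K$, and that $E\subseteq K[a]$ for a separable $a\in L$ with minimal polynomial $f$. Put $a_\alpha=\s^\alpha(a)$. By \eqref{eq: outward}, the degree of $a_\alpha$ over $K[a_{<\alpha}]$ does not increase when $\alpha$ moves outwards. Lemma \ref{lem: dickson} gives $m$ such that the minimal polynomial $f_\alpha$ of $a_\alpha$ over $K[a_{<\alpha}]$ is $\s^{\alpha-\bar\alpha}(f_{\bar\alpha})$.

Choose $R$ such that $E\subseteq R[a]$, the discriminant of $f$ is a unit, and $f_\gamma$ has coefficients in $R[a_{<\gamma}]$ for $\gamma\in[-m,m]^n$. Then every $R[a_{\leq\alpha}]$ is finite free and unramified over $R$, and is a domain. So it defines a connected finite \'etale cover of $\Spec(R)$.

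Let $x$ be a periodic point of $R$, fixed by the lattice $\Lambda$. Let $X_\alpha\subseteq\Omega$ be the set of roots of $x(\s^\alpha f)$. The extensions of $x$ to the ring generated by $R$ and all $a_\alpha$ form a nonempty $\Lambda$-invariant set $O\subseteq\prod_\alpha X_\alpha$. Let $\Gamma$ be the image in $\prod_\alpha\operatorname{Sym}(X_\alpha)$ of the \'etale fundamental group $\pi_1(\Spec(R),x)$. It is closed. It is $\Lambda$-invariant, because $\Lambda$ acts on the pointed scheme $(\Spec(R),x)$ and permutes the covers $\s^\alpha(f)=0$. By connectedness and compactness, $\Gamma$ acts transitively on $O$. After grouping coordinates into blocks, Proposition \ref{prop: orbits} gives a periodic point in $O$.
\end{proof}

\subsection{Evolution Extensions}

\begin{proposition}\label{prop: lift evolution}
Evolution extensions lift periodic points.
\end{proposition}
\begin{proof}
Let $y=(y_1,\dots,y_d)$ be as in the introduction. Put $\tau=\s_n$, and for $\lambda\in\Z^{n-1}$ put $y_{i,\lambda}=\s^\lambda(y_i)$ and $f_{i,\lambda}=\tau(y_{i,\lambda})$. We write $\mathbf{y}$ and $\mathbf{f}$ for these two families. Both are algebraically independent over $K$. Since $L=\bigcup_j\tau^{-j}(K(\mathbf{y}))$, we may assume that $E\subseteq K(\mathbf{y})$.

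\emph{Step 1: the choice of $R$.} Fix $i$. The $y_{i,\lambda}$ and the members of $\mathbf{f}$ with indices in a box of side $b$ are $(d+1)b^{n-1}$ elements. They lie in a field of transcendence degree $db^{n-1}+O(b^{n-2})$ over $K$. (For $n=1$ the error terms in this proof are absent.) So the $y_{i,\lambda}$ are algebraically dependent over $K(\mathbf{f})$. After a shift, $y_{i,0}$ satisfies an equation of positive degree whose coefficients are polynomials over $K$ in $\mathbf{f}$ and in the $y_{i,\lambda}$ with $\lambda$ lexicographically negative. Let $c_i\neq0$ be its leading coefficient.

Choose a nonzero $h\in K[\mathbf{y}]$ and a finitely $\s$-generated $R\subseteq K$ with the following properties. The ring $R$ contains all coefficients from $K$ in $h$ and in these $d$ equations. Some coefficient of $h$ is a unit of $R$. Finally, the ring
\[
S_0=R[\mathbf{y},1/\s^\lambda(h)\mid\lambda\in\Z^{n-1}]
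\]
contains $E$, $\mathbf{f}$ and the $1/c_i$.

Let $x\colon R\to\F_q$ be a periodic point, fixed by $N\Z^n$. Applying $x\circ\tau^j$ to coefficients gives a ring morphism $S_0\to\F_q(\mathbf{y})$, which we write as $u\mapsto u^{(j)}$. It depends only on $j$ modulo $N$ and commutes with shifts by $N\Z^{n-1}$.

\emph{Step 2: the family $\mathbf{f}^{(j)}$ is algebraically independent.} All shifts of the $c_i$ are units of $S_0$, so they have nonzero images. Away from the boundary of a box of side $b$, each $y_{i,\lambda}$ is therefore algebraic over the members of $\mathbf{f}^{(j)}$ in the box and the lexicographically earlier variables in the box. So these members of $\mathbf{f}^{(j)}$ have transcendence degree at least $db^{n-1}-O(b^{n-2})$. A relation among the members of $\mathbf{f}^{(j)}$ would have at least $\varepsilon b^{n-1}$ disjoint translates by $N\Z^{n-1}$ in a large box, for some $\varepsilon>0$. This contradicts the lower bound.

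Now fix $i$, $j$ and $\mu\in[0,N)^{n-1}$. Counting as in Step 1, the variables $y_{i,\mu+N\nu}$ with $\nu\in\Z^{n-1}$ are algebraically dependent over $\F_q(\mathbf{f}^{(j)})$. So there is a nonempty relation
\begin{equation}\label{eq: relation}
\sum_{\mathfrak{m}}g_{\mathfrak{m}}\,\mathfrak{m}=0,
\end{equation}
where the $\mathfrak{m}$ are distinct monomials in these variables and the $g_{\mathfrak{m}}$ are nonzero elements of $\F_q[\mathbf{f}^{(j)}]$.

\emph{Step 3: replacing shifts by Frobenius maps.} Take $D=dN^{n-1}$ new variables $t=(t_{i,\mu})$. For $w\in\Z^{n-1}$ consider the substitution
\[
\theta\colon y_{i,\mu+N\nu}\longmapsto t_{i,\mu}^{\,q^{w\cdot\nu}},
\]
with values in the perfect closure of $\F_q(t)$. It turns the shift by $N\nu$ into the $q^{w\cdot\nu}$-th power map. Any given finite set of monomials has distinct images, provided that the finitely many relevant integers $w\cdot\nu$ are far enough apart. So we can choose $w$ such that $\theta$ kills no $\s^\lambda(h)^{(j)}$ and no $g_{\mathfrak{m}}$, and keeps the monomials in each relation \eqref{eq: relation} distinct. Up to periodicity these are finitely many conditions.

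Put $\varphi_j=(\theta(f^{(j)}_{i,\mu}))_{i,\mu}$. This defines a map to $\Omega^D$ on the open set of $\Omega^D$ where no $\theta(\s^\mu(h)^{(j)})$ vanishes. It commutes with $\Fr$, and becomes a morphism after composition with a power of $\Fr$. Applying $\theta$ to \eqref{eq: relation} shows that every $t_{i,\mu}$ is algebraic over $\F_q(\varphi_j)$. So $\varphi_j$ is dominant.

The composite $\varphi=\varphi_{N-1}\circ\dots\circ\varphi_0$ is therefore defined and dominant on a nonempty $\Fr$-stable open set $U$. Apply Theorem \ref{the: hrushovski} to $\Fr^k\circ\varphi$ with $k$ large. It gives $a_0\in U$ such that $\varphi(a_0)=\Fr^l(a_0)$ for some $l$. The sequence $a_{j+1}=\varphi_j(a_j)$ is then defined for all $j\geq0$. It lies in $\F_q(a_0)^D$ and satisfies $a_{j+N}=\Fr^l(a_j)$.

\emph{Step 4: the periodic point.} Define $z_j\colon S_0\to\F_q(a_0)$ by evaluating $\theta(u^{(j)})$ at $a_j$. Extend it to the localisation $\cO_j\subseteq K(\mathbf{y})$ of $S_0$ at its kernel. By construction $z_j(\tau u)=z_{j+1}(u)$ for $u\in R[\mathbf{y}]$. Hence $\tau(\cO_{j+1})\subseteq\cO_j$ and $z_j\circ\tau=z_{j+1}$ on $\cO_{j+1}$. So $z_0$ is defined on the ring $S_1$ generated by the $\tau^j(S_0)$ with $j\geq0$.

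Put $N'=N[\F_q(a_0):\F_q]$. Each $z_j$ is invariant under $N'\Z^{n-1}$, and $z_{j+N'}=z_j$. Thus $z_0$ is invariant on $S_1$ under $\s_1^{N'},\dots,\s_n^{N'}$. The rule $u\mapsto z_0(\tau^{kN'}u)$, with $k$ large, defines a periodic point of $\bigcup_j\tau^{-j}(S_1)$ extending $x$. This ring contains all transforms of $E$.
\end{proof}

\subsection{Towers of Extensions}

\begin{theorem}\label{the: towers}
Let $K_0\subseteq\dots\subseteq K_r$ be a tower of algebraic, coset and evolution extensions, with $\s$ acting trivially on $K_0$. Every finitely $\s$-generated subring $S$ of $K_r$ has a periodic point. If $K_0$ has characteristic zero, then $S$ has a periodic point in all but finitely many characteristics.
\end{theorem}
\begin{proof}
Apply Propositions \ref{prop: lift coset}, \ref{prop: lift algebraic} and \ref{prop: lift evolution} from the top of the tower downwards. We obtain a finitely $\s$-generated $R\subseteq K_0$ such that $S$ has a periodic point in every characteristic in which $R$ has one. Since $\s$ is trivial on $K_0$, the domain $R$ is finitely generated as a ring, and any map from it to a finite field is a periodic point. Such a map exists. If $R$ has characteristic zero, one exists in all but finitely many characteristics.
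\end{proof}

\section{Comparison with Classical Results}\label{sec: comparison}

\subsection{Relating Periodic Points to Frobenius Points}
For $n=1$, a system over $\Z$ that is solvable in a $\s$-field of characteristic zero is solvable in $\overline{\F}_p$ with a power of Frobenius, for infinitely many $p$ \cite{hrushovski}. This fails for $n=2$, even for the towers of Theorem \ref{the: towers}.

\begin{example}\label{ex: no field}
Consider the system
\[
\s_1(x)=x+1,\quad u^2=x,\quad 2v^2=2x+1,\quad\s_2(u)=-u,\quad\s_2(v)=v.
\]
The field $\mathbb{Q}(x)$, with $\s_1(x)=x+1$ and $\s_2(x)=x$, is a coset extension of $\mathbb{Q}$. The elements $x+j$ and $x+j+\frac12$, for $j\in\Z$, are independent modulo squares. Adjoin square roots $u_j$ and $v_j$ of them. Let $\s_1$ raise the index $j$, and let $\s_2$ negate each $u_j$ and fix each $v_j$. This solves the system in an algebraic extension of $\mathbb{Q}(x)$. So it has periodic solutions in almost all characteristics.

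However, it has no solution in any $\s$-field of characteristic $p>0$. This is clear for $p=2$. For odd $p$, put $j=(p+1)/2$. Then $v=\pm\s_1^j(u)$, so $\s_2(v)=-v$ and $v=0$. This gives $x=-\frac12$, contradicting $\s_1(x)=x+1$.
\end{example}

\subsection{Relating Periodic Points to Residual Finiteness}
Mal'cev's theorem states that finitely generated rings and groups of matrices over a commutative field are residually finite. Periodic points extend it to skew fields of difference operators.

\begin{corollary}
Let $L=K_r$ be as in Theorem \ref{the: towers}, and let $\mathcal{Q}$ be the skew field of fractions of the ring $L[\s_1^{\pm1},\dots,\s_n^{\pm1}]$ of difference operators. Every finitely generated subring of $\mathcal{Q}$, and every finitely generated subgroup of $\GL_s(\mathcal{Q})$, is residually finite.
\end{corollary}
\begin{proof}
Embed $\mathcal{Q}$ in the skew field $L((\Z^n))$ of series with lexicographically well-ordered support. Let $B$ be a subring generated by finitely many fractions $a_ib^{-1}$, and let $0\neq u\in B$. Choose a finitely $\s$-generated $R\subseteq L$ containing the coefficients of the $a_i$ and of $b$, and the inverses of the lowest coefficients of $b$ and $u$. Then $B\subseteq R((\Z^n))$.

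A periodic point $x$ of $R$, fixed by a lattice $\Lambda$, gives a finite $\s$-ring $\bar R=R/\bigcap_\alpha\ker(x\circ\s^\alpha)$. The image of $u$ in $\bar R((\Z^n))$ is nonzero. This ring is finite-dimensional over its central subfield $\F_p((\Lambda))$, so the image of $B$ is residually finite by Mal'cev's theorem. Hence $u$ survives in a finite quotient of $B$. The claim for groups follows by taking $B$ to contain the entries of the generators and of their inverses.
\end{proof}

\end{document}
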